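\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{Question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}

\newcommand{\SRA}{\operatorname{SRA}}
\newcommand{\ATB}{\operatorname{ATB}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\epsilon}
\newcommand{\ang}{\widetilde{\angle}}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp bounds under angular total boundedness]{Sharp bounds for small rough angles and self-contracted curves under angular total boundedness}
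\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal constant and the optimal range in a theorem of Lebedeva, Ohta and Zolotov.
It states that a metric space satisfying the angular total boundedness condition $\ATB(\ee)$ with constant $L$, where $\ee=\arccos(\alpha)/2$, has no large subset satisfying the small rough angle condition $\SRA(\alpha)$.
We show that the largest possible size of such a subset is exactly $2^{L-1}$.
A bound holds for all $L$ if and only if $\ee<\min\{\pi/3,\arccos\alpha\}$, and in length spaces if and only if $\ee<\arccos\alpha$.
We also extend the rectifiability of bounded self-contracted curves from $\ee<\pi/6$ to the optimal range $\ee<\pi/3$, with a length estimate of the optimal order $e^{O(L)}$, and to all $\ee<\pi/2$ in length spaces.
Finally, we remove the restriction $\alpha>1/2$ from the rectifiability theorems of Zolotov and of Durand-Cartagena and Tyson.
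\end{abstract}

\maketitle

\section{Introduction}

\subsection{Self-contracted curves}

Let $(X,d)$ be a metric space and $0\le\lambda<1$.
We call a map $\gamma:I\longrightarrow X$ on an interval $I\subset\R$ a \emph{$\lambda$-self-contracted curve} if
\[ d\big(\gamma(t_2),\gamma(t_3)\big)\le d\big(\gamma(t_1),\gamma(t_3)\big)+\lambda\, d\big(\gamma(t_1),\gamma(t_2)\big) \]
whenever $t_1\le t_2\le t_3$. No continuity is required.
For $\lambda=0$ these are the \emph{self-contracted curves} of \cite{DLS}, modelled on gradient curves of quasi-convex functions.
The rough version with $\lambda>0$ comes from \cite{DDD}.
The length of $\gamma$ is the supremum of $\sum_i d(\gamma(t_i),\gamma(t_{i+1}))$ over finite increasing sequences in $I$, and $\gamma$ is \emph{rectifiable} if its length is finite.
Rectifiability of bounded self-contracted curves is known in, among others,
\begin{itemize}
\item Euclidean spaces \cite{DDDL},
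\item finite-dimensional normed spaces \cite{ST},
\item several classes of spaces with an upper curvature bound \cite{Oh,Z},
\item finite-dimensional Alexandrov spaces of curvature bounded below \cite{LOZ}.
\end{itemize}
The last result was deduced in \cite{LOZ} from a general theorem relating two conditions on angles.
The purpose of this article is to prove the sharp form of that theorem and of its application to curves.

\subsection{Small rough angle condition}

The first condition was formulated in \cite{Z}, following \cite{LRW}.

\begin{definition}[Small rough angle condition; $\SRA(\alpha)$]
Let $0<\alpha<1$. A subset $Z$ of a metric space is an \emph{$\SRA(\alpha)$-set} if all $x,y,z\in Z$ satisfy
\[ d(x,y)\le\max\{d(x,z)+\alpha d(z,y),\ \alpha d(x,z)+d(z,y)\}. \]
\end{definition}

Equivalently, the two longer sides of each triangle in $Z$ differ by at most $\alpha$ times the shortest side.
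Zolotov \cite[Theorems~1, 2]{Z} proved that, for $1/2<\alpha<1$, a bounded unrectifiable self-contracted curve contains $\SRA(\alpha)$-sets of every finite size.
Durand-Cartagena and Tyson \cite[Theorem~1.3]{DT} extended the resulting rectifiability criterion to small $\lambda>0$, again for $\alpha>1/2$.

\subsection{Angular total boundedness and main theorems}

We write $B_R(x)$ for an open ball.
For $y,z\ne p$, the \emph{comparison angle} $\ang ypz\in[0,\pi]$ is given by
\[ \cos\ang ypz=\frac{d(p,y)^2+d(p,z)^2-d(y,z)^2}{2d(p,y)d(p,z)}. \]

\begin{definition}[Angular total boundedness, \cite{LOZ}]
Let $0<\ee<\pi/2$ and let $L\ge2$ be an integer.
A metric space $Y$ is \emph{$\ATB(\ee,L)$} if, for any $p\in Y$ and $y_1,\dots,y_L\in Y\setminus\{p\}$, we have $\ang y_ipy_j<\ee$ for some $i\ne j$.
A metric space is \emph{semi-globally $\ATB(\ee)$} if each of its balls is $\ATB(\ee,L)$ for some $L$.
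It is \emph{locally $\ATB(\ee)$} if each point has a neighborhood which is $\ATB(\ee,L)$ for some $L$.
\end{definition}

The condition $\ATB(\ee,L)$ passes to subsets, and becomes weaker as $\ee$ or $L$ increases.
Denote by
\[ N(\alpha,\ee,L)\in\N\cup\{\infty\} \]
the least $N$ such that no $\ATB(\ee,L)$-space contains an $N$-point $\SRA(\alpha)$-set.
The main theorem of Lebedeva, Ohta and Zolotov \cite[Theorem~2]{LOZ} says that $N(\alpha,\ee,L)<\infty$ for $\ee=\arccos(\alpha)/2$.
(It is stated for a ball $B_R(x)$. Its hypothesis implies that this ball is $\ATB(\ee,L)$, and holds for all large $R$ in any bounded $\ATB(\ee,L)$-space. Thus $N(\alpha,\ee,L)$ is the best constant in their statement.)
Their proof iterates Ramsey numbers, and the bound it gives grows at least doubly exponentially in $L$.

Our first theorem determines both the constant and the admissible range of $\ee$.

\begin{theorem}[Optimal constant and optimal range]\label{main}
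Let $0<\alpha<1$ and $0<\ee<\pi/2$.
\begin{enumerate}[{\rm (1)}]
\item If $\ee=\arccos(\alpha)/2$, or more generally if
\[ \cos\ee\ge\kappa(\alpha):=\max\bigg\{\frac{1+\alpha}{2},\ 1-\frac{1}{2(1+\alpha)^2}\bigg\}, \]
then $N(\alpha,\ee,L)=2^{L-1}+1$ for all $L\ge2$.
\item If $\ee<\min\{\pi/3,\arccos\alpha\}$, then there is $C=C(\alpha,\ee)$ such that
$2^{L-1}<N(\alpha,\ee,L)\le C^L$ for all $L\ge2$.
\item If $\ee\ge\min\{\pi/3,\arccos\alpha\}$, then $N(\alpha,\ee,L)=\infty$ for all $L\ge3$.
\end{enumerate}
\end{theorem}

In length spaces the threshold $\pi/3$ disappears, while the other one remains.

\begin{theorem}[Optimal range in length spaces]\label{main-length}
Let $0<\alpha<1$.
\begin{enumerate}[{\rm (1)}]
\item Let $0<\ee<\arccos\alpha$.
If $X$ is a length space and $B_{3R}(x)\subset X$ is $\ATB(\ee,L)$, then every $\SRA(\alpha)$-set in $B_R(x)$ has at most $\exp(C^L)$ points, where $C=C(\alpha,\ee)$.
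\item There is a compact metric tree which is $\ATB(\arccos\alpha,7)$ and contains an infinite $\SRA(\alpha)$-set.
\end{enumerate}
\end{theorem}

\subsection{Rectifiability and length estimates}

To use the whole range of Theorem~\ref{main-length}, we need the results of \cite{Z,DT} for small $\alpha$.

\begin{theorem}[$\SRA$-sets in curves, for all $\alpha$]\label{all-alpha}
For any $0<\alpha<1$ and $N\ge3$, there are $\lambda_0,C>0$ depending only on $\alpha$ and $N$ with the following property.
If $\gamma:I\longrightarrow X$ is $\lambda_0$-self-contracted and $\gamma(I)$ contains no $N$-point $\SRA(\alpha)$-set, then $\len(\gamma)\le C\diam\gamma(I)$.
\end{theorem}

The next theorem was known for $\ee<\pi/6$ \cite[Theorem~3]{LOZ}.

\begin{theorem}[Optimal range for rectifiability]\label{rect}
Let $0<\ee<\pi/2$, and let $X$ be semi-globally $\ATB(\ee)$, or proper and locally $\ATB(\ee)$.
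Then all bounded self-contracted curves in $X$ are rectifiable in each of the following cases:
\begin{enumerate}[{\rm (a)}]
\item $\ee<\pi/3$;
\item $X$ is a length space;
\item $X$ is doubling.
\end{enumerate}
On the other hand, there is a compact $\ATB(\pi/3,5)$-space containing an unrectifiable self-contracted curve.
\end{theorem}

In case (a) we can bypass $\SRA$-sets, and this gives the right dependence on $L$.

\begin{theorem}[Length estimate]\label{length}
For $0<\ee<\pi/3$ there are $C\ge c>1$, depending only on $\ee$, such that the following hold.
\begin{enumerate}[{\rm (1)}]
\item If $\gamma:I\longrightarrow X$ is $\lambda$-self-contracted with $\lambda\le1/(CL)$ and $\gamma(I)$ is $\ATB(\ee,L)$, then
\[ \len(\gamma)\le C^L\diam\gamma(I). \]
\item For all large $L$, some $\ATB(\ee,L)$-space of diameter $1$ contains a self-contracted curve of length at least $c^L$.
\end{enumerate}
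\end{theorem}

\subsection{Non-embeddability of snowflakes}

By \cite{LRW}, the $\alpha$-snowflake $(Y,d^\alpha)$ of any metric space is an $\SRA(\alpha)$-set.
Hence one can take $N=2^{L-1}+1$ in the non-embeddability theorem \cite[Theorem~4]{LOZ}.
For Alexandrov spaces we obtain the following.

\begin{corollary}\label{Alex}
There is an absolute constant $C$ such that every $\SRA(\alpha)$-set $Z$ in an $n$-dimensional Alexandrov space of curvature $\ge0$, $n\ge2$, satisfies
\[ \log_2\#Z\le\bigg(\frac{C}{\sqrt{1-\alpha}}\bigg)^{n-1}. \]
In particular, this holds for every isometrically embedded $\alpha$-snowflake.
\end{corollary}

In $\R^n$ such a bound follows from the theorem of Erd\H{o}s and F\"uredi \cite[Theorem~4.3]{EF} on large angles.
Their lower bound shows that the power of $1-\alpha$ cannot be improved (see Subsection~\ref{ss:exact}).

The upper bounds in Theorem~\ref{main} are proved in Section~\ref{sc:upper}.
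Section~\ref{sc:doubling} treats doubling spaces and length spaces, and Section~\ref{sc:curves} treats curves.
All the lower bounds and negative assertions follow from the three examples in Section~\ref{sc:examples}.
Section~\ref{sc:questions} records what we leave open.

\section{Proof of the upper bounds in Theorem~\ref{main}}\label{sc:upper}

We will use the following estimate throughout.

\begin{lemma}\label{angle}
Let $y,z\ne p$, and put $a=d(p,y)$, $b=d(p,z)$ and $c=d(y,z)$.
If $a\le c+\theta b$, then
\[ \cos\ang ypz\le\theta+\frac{b}{2a}. \]
In particular, this holds with $\theta=\alpha$ if $\{p,y,z\}$ is an $\SRA(\alpha)$-set and $b\le a/2$.
\end{lemma}

\begin{proof}
The first assertion follows from $a^2-c^2\le2a(a-c)\le2\theta ab$.
If $b\le a/2$, then $c\ge b$, and $\SRA(\alpha)$ gives $a\le c+\alpha b$.
\end{proof}

\subsection{The exact constant}\label{ss:exact}

The idea is to halve the set repeatedly along a diameter.
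This produces triangles of the following kind.

\begin{lemma}\label{triangle}
Let $\{p,y,z\}$ be a three-point $\SRA(\alpha)$-set of diameter at most $(1+\alpha)d(y,z)$.
Then $\cos\ang ypz\le\kappa(\alpha)$.
\end{lemma}

\begin{proof}
Let $a,b,c$ be as in Lemma~\ref{angle}. We may assume $a\ge b$.

Suppose first that $c\ge b$, so that $c\ge a-\alpha b>0$ by $\SRA(\alpha)$.
If $a\le(1+\alpha)b$, then $c\ge b$ gives $\cos\ang ypz\le a/(2b)\le(1+\alpha)/2$.
If $a\ge(1+\alpha)b$, then
\[ \cos\ang ypz\le\frac{a^2+b^2-(a-\alpha b)^2}{2ab}=\alpha+(1-\alpha^2)\frac{b}{2a}\le\frac{1+\alpha}{2}. \]

Suppose next that $c<b\le a$.
The function $t\longmapsto(a^2-c^2+t^2)/(2at)$ is convex on $[c,a]$.
Comparing its value at $b$ with those at the endpoints, and using $a\le(1+\alpha)c$, we obtain
\[ \cos\ang ypz\le\max\bigg\{\frac{a}{2c},\ 1-\frac{c^2}{2a^2}\bigg\}\le\kappa(\alpha). \qedhere \]
\end{proof}

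\begin{proof}[Proof of the upper bound in Theorem~$\ref{main}(1)$]
If $\ee=\arccos(\alpha)/2$ and $\tau=\cos\ee$, then $1+\alpha=2\tau^2$.
Since $\tau^4(1-\tau)\le4^4/5^5<1/8$, we have
$\kappa(\alpha)=\max\{\tau^2,1-1/(8\tau^4)\}\le\tau$.
Thus it suffices to treat the case $\cos\ee\ge\kappa(\alpha)$.

Let $Z_1$ be a finite $\SRA(\alpha)$-set with $\#Z_1>2^{L-1}$.
We show that it is not $\ATB(\ee,L)$.
Suppose that $i\le L$ and that $Z_i\subset Z_1$ with $\#Z_i>2^{L-i}$ has been chosen.
Take $y_i,y_i'\in Z_i$ with $d(y_i,y_i')=\diam Z_i>0$.
After interchanging these two points if necessary, the set
\[ Z_{i+1}:=\{z\in Z_i \mid d(z,y_i')\le d(z,y_i)\} \]
contains at least half of the points of $Z_i$, so $\#Z_{i+1}>2^{L-i-1}$.
It does not contain $y_i$, and $\SRA(\alpha)$ yields
\begin{equation}\label{far}
\diam Z_i\le d(y_i,z)+\alpha d(z,y_i')\le(1+\alpha)d(y_i,z)\qquad\text{for all } z\in Z_{i+1}.
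\end{equation}
The last set $Z_{L+1}$ is nonempty; take $p\in Z_{L+1}$.
For $1\le i<j\le L$, the points $p,y_i,y_j$ are distinct and lie in $Z_i$, and $y_j\in Z_{i+1}$.
By \eqref{far} and Lemma~\ref{triangle}, we have $\ang y_ipy_j\ge\ee$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{Alex}$]
For each point $p$ of such a space $X$, there is a map $X\longrightarrow\R^n$ which does not decrease distances and preserves the distances from $p$ (see \cite[\S10.6]{BBI}).
Such a map does not decrease comparison angles at $p$.
Therefore $X$ is $\ATB(\ee,P+1)$, where $P\le(C'/\ee)^{n-1}$ is the largest number of unit vectors in $\R^n$ with mutual angles $\ge\ee$, and $C'$ is an absolute constant.
Apply Theorem~\ref{main}(1) with $\ee=\arccos(\alpha)/2\ge\sqrt{(1-\alpha)/2}$.
\end{proof}

Conversely, by \cite[Theorem~4.3]{EF}, there is $c_n>0$ such that, for small $\delta>0$, one can find at least $2^{(c_n/\delta)^{n-1}}$ points in $\R^n$ all of whose angles are at most $\pi-\delta$.
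They form an $\SRA(\alpha)$-set with $\alpha=2\cos(\delta/2)-1$, for which $1-\alpha\sim\delta^2/4$.
Indeed, $a^2+b^2+2ab\cos\delta\le(a+\alpha b)^2$ for $a\ge b$, because equality holds at $a=b$ and $\alpha\ge\cos\delta$.

\subsection{The full range}

Here we count separated points at each scale.
The $\ATB$-condition bounds the sum of these counts over all scales, and this sum in turn controls the logarithm of the cardinality.

\begin{proof}[Proof of the upper bound in Theorem~$\ref{main}(2)$]
Since $\cos\ee>\max\{1/2,\alpha\}$, we can choose $q\in(0,1)$ and then $M,s\in\N$ such that
\[ \frac1q-\frac12\le\cos\ee,\qquad q^{M-1}\le\min\Big\{\frac12,\ \cos\ee-\alpha\Big\},\qquad 2q^s\le q. \]
Let $Z$ be a finite $\SRA(\alpha)$-set which is $\ATB(\ee,L)$.
For $p\in Z$ and $k\in\Z$, put
\[ A_k(p):=\{y\in Z\mid q^{k+1}<d(p,y)\le q^k\}. \]
Let $\ell_k(p)$ be the largest cardinality of a subset of $A_k(p)$ whose mutual distances exceed $q^{k+1}$.

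\textit{Step~$1$: We have $\sum_{k\in\Z}\ell_k(p)\le M(L-1)$ for all $p\in Z$.}
For each $k$, fix a set $E_k\subset A_k(p)$ realizing $\ell_k(p)$.
Let $y,z\in E_k$ be distinct, with $d(p,y)\ge d(p,z)$. Then
\[ d(p,y)-d(y,z)\le q^k-q^{k+1}\le(q^{-1}-1)d(p,z), \]
and Lemma~\ref{angle} gives $\cos\ang ypz\le q^{-1}-1/2\le\cos\ee$.
If instead $y\in E_k$ and $z\in E_j$ with $j\ge k+M$, then $d(p,z)\le q^{M-1}d(p,y)$, and the same lemma gives $\cos\ang ypz\le\alpha+q^{M-1}/2\le\cos\ee$.
Hence the union of the sets $E_k$ over one residue class modulo $M$ has at most $L-1$ points.
This proves Step~1.

\textit{Step~$2$: Counting.}
Define
\begin{align*}
\Phi_k(p)&:=\sum_{j\ge k}\ell_j(p)+\sum_{j\ge k+s}\ell_j(p),\\
w_k(p)&:=\Phi_k(p)-\Phi_{k+s}(p)=\sum_{j=k}^{k+2s-1}\ell_j(p),
\end{align*}
and let $K:=2\cdot4^s$.
We prove the following by induction on the integer $m\ge0$:
if $W\subset Z$ and $k\in\Z$ satisfy $\diam W\le q^k$ and $\Phi_k\le m$ on $W$, then $\#W\le K^m$.

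We may assume $\#W\ge2$.
Since $\Phi_k$ is non-increasing in $k$, we may also assume $\diam W>q^{k+1}$.
Then each $p\in W$ is at distance greater than $q^{k+1}/2\ge q^{k+s}$ from some point of $W$.
Therefore $1\le w_k(p)\le m$, which in particular settles the case $m=0$.

For $1\le w\le m$, put $W_w:=\{p\in W\mid w_k(p)=w\}$.
Let $p\in W_w$ and $k\le j<k+2s$.
A maximal subset of $W_w\cap A_j(p)$ with mutual distances greater than $q^{j+1}$ has at most $w$ points.
The closed $q^{j+1}$-balls about these points and about $p$ cover the closed $q^j$-ball about $p$ in $W_w$.
Applying this for $j=k,\dots,k+2s-1$ in turn, we cover $W_w$ by at most $(w+1)^{2s}\le4^{sw}$ of its subsets, each of diameter at most $2q^{k+2s}\le q^{k+s}$.
On these subsets we have $\Phi_{k+s}\le m-w$.
The induction hypothesis now gives
\[ \#W\le\sum_{w=1}^m4^{sw}K^{m-w}=K^m\sum_{w=1}^m2^{-w}\le K^m. \]

By Step~1 we can take $W=Z$ and $m=2M(L-1)$.
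Thus the theorem holds with $C=K^{2M}$.
\end{proof}

\section{Doubling condition and proof of Theorem~\ref{main-length}(1)}\label{sc:doubling}

We use the doubling condition in the following standard equivalent form.
A metric space $Y$ is \emph{doubling}, with \emph{doubling function} $D:(0,1)\longrightarrow\{2,3,\dots\}$, if every finite set $A\subset Y$ with mutual distances at least $\sigma\diam A$ has at most $D(\sigma)$ points.

\subsection{Lacunary sequences}

For $0<\delta<1$, we call a sequence $y_1,\dots,y_m$ of distinct points \emph{$\delta$-lacunary} if
\[ d(y_j,y_k)\le\delta\, d(y_i,y_j)\qquad\text{whenever } i<j \text{ and } i<k. \]

\begin{lemma}\label{lacunary}
In a space with doubling function $D$, any set of at least $D(\delta/6)^m$ points contains a $\delta$-lacunary sequence with $m$ terms.
\end{lemma}

\begin{proof}
Put $K:=D(\delta/6)$, and let $Z_1$ be a subset with $K^m$ points.
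Suppose that $i\le m$ and $\#Z_i\ge K^{m+1-i}$, and put $\Delta:=\diam Z_i>0$.
A maximal subset of $Z_i$ with mutual distances at least $\delta\Delta/6$ has at most $K$ points, and the $(\delta\Delta/6)$-balls about them cover $Z_i$.
Hence there is $Z_{i+1}\subset Z_i$ with $\#Z_{i+1}\ge K^{m-i}$ and $\diam Z_{i+1}\le\delta\Delta/3$.
Of two points realizing the diameter of $Z_i$, at least one is at distance $\ge\Delta/3$ from $Z_{i+1}$; call it $y_i$.
Since all later terms lie in $Z_{i+1}$, the resulting sequence is $\delta$-lacunary.
\end{proof}

\begin{proposition}\label{doubling-SRA}
Let $0<\ee<\arccos\alpha$ and $\delta:=\min\{1/2,\cos\ee-\alpha\}$.
In an $\ATB(\ee,L)$-space with doubling function $D$, every $\SRA(\alpha)$-set has fewer than $D(\delta/6)^{L+1}$ points.
\end{proposition}

\begin{proof}
Otherwise the set contains a $\delta$-lacunary sequence $y_1,\dots,y_L,p$.
For $i<j\le L$ we have $d(p,y_j)\le\delta d(p,y_i)$.
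Lemma~\ref{angle} gives $\cos\ang y_ipy_j\le\alpha+\delta/2\le\cos\ee$, which contradicts $\ATB(\ee,L)$.
\end{proof}

\subsection{$\ATB$ implies doubling in length spaces}

An infinite equilateral set is $\ATB(\ee,2)$ for every $\ee>\pi/3$.
In a length space, however, we can look at a large separated set from an approximate center, and there we find almost right angles.
The argument is a finite variant of the classical asymptotic center technique (cf.\ \cite{Ed}).

\begin{proposition}\label{length-doubling}
Let $X$ be a length space and $0<\ee<\pi/2$.
If $B_{3R}(x)$ is $\ATB(\ee,L)$, then $B_R(x)$ has the doubling function
\[ D(\sigma)=2L^J,\qquad J=\bigg\lceil\frac{4}{\sigma\cos^L\ee}\bigg\rceil. \]
\end{proposition}

\begin{proof}
Assume that a finite set $A\subset B_R(x)$ of diameter $\Delta$ has at least $2L^J$ points, with mutual distances at least $\sigma\Delta$.
Note that $\Delta<2R$. Put
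\[ \tau:=\cos\ee,\qquad t_j:=\frac{\sigma\Delta}{2}\tau^{L-j}\quad(1\le j\le L),\qquad \eta:=\frac{\tau t_1}{2}, \]
so that $J\eta\ge\Delta$.
For $2\le k\le\#A$, define
\[ \rho(k):=\inf\{r>0\mid \#(A\cap B_r(z))\ge k\text{ for some } z\in X\}. \]
Then $\sigma\Delta/2\le\rho(k)\le\Delta$.
Moreover, every open ball of radius $\rho(k)$ contains fewer than $k$ points of $A$, since otherwise a slightly smaller ball would also contain $k$ of them.

As $\rho(2L^J)-\rho(2)<J\eta$, there is $k\in\{2,2L,\dots,2L^{J-1}\}$ with $\rho(Lk)<\rho(k)+\eta$.
Thus we can choose $p\in X$ and $r<\min\{\rho(k)+\eta,2R\}$ such that $A':=A\cap B_r(p)$ has at least $Lk$ points.

We construct $y_1,\dots,y_L$ inductively.
Given $y_1,\dots,y_{j-1}$, the $j$ open balls of radius $\rho(k)$ about $p,y_1,\dots,y_{j-1}$ do not cover $A'$.
Take $a_j\in A'$ outside all of them, and join $p$ to $a_j$ by a path of length less than $r$.
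Since $d(p,a_j)\ge\rho(k)\ge t_j$, this path contains a point $y_j$ with
\[ d(p,y_j)=t_j,\qquad d(y_j,a_j)<r-t_j. \]
The points $p,y_1,\dots,y_L$ are within distance $2R$ of $A$, and hence lie in $B_{3R}(x)$.
For $i<j$, we have
\[ d(y_i,y_j)\ge d(y_i,a_j)-d(y_j,a_j)>\rho(k)-r+t_j>t_j-\eta\ge t_j-\frac{\tau}{2}t_i. \]
Lemma~\ref{angle} then yields
\[ \cos\ang y_jpy_i\le\frac{\tau}{2}+\frac{t_i}{2t_j}\le\tau=\cos\ee. \]
This contradicts $\ATB(\ee,L)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main-length}(1)$]
By Propositions~\ref{doubling-SRA} and \ref{length-doubling}, an $\SRA(\alpha)$-set in $B_R(x)$ has fewer than $(2L^J)^{L+1}$ points.
Here $J=\lceil24/(\delta\cos^L\ee)\rceil$, and $\delta$ depends only on $\alpha$ and $\ee$.
This number is at most $\exp(C^L)$ for a suitable $C=C(\alpha,\ee)$.
\end{proof}

\section{Proofs of Theorems~\ref{all-alpha}, \ref{rect} and \ref{length}(1)}\label{sc:curves}

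Following \cite{Z}, we work with finite sequences and reverse the time.
A sequence $x_0,\dots,x_n$ of distinct points is \emph{$\lambda$-expanding} if
\begin{equation}\label{expanding}
d(x_i,x_j)\le d(x_i,x_k)+\lambda d(x_j,x_k)\qquad\text{for } i\le j\le k.
\end{equation}
A $\lambda$-self-contracted curve which takes the same value at two times is constant between them, because $\lambda<1$.
To bound its length, it is therefore enough to bound $\sum_i d(x_i,x_{i+1})$ for $\lambda$-expanding sequences in its image.
The triangle inequality and \eqref{expanding} give $(1-\lambda)d(x_j,x_k)\le2d(x_i,x_k)$.
Hence, when $\lambda\le1/3$,
\begin{equation}\label{three}
d(x_j,x_k)\le3d(x_i,x_k)\qquad\text{for } i\le j\le k.
\end{equation}

\subsection{Flat subsequences}

We call a sequence $z_1,\dots,z_m$ \emph{$\theta$-flat} if
\begin{equation}\label{flat}
d(z_a,z_c)\le d(z_a,z_b)+\theta d(z_b,z_c)\qquad\text{for } a<b<c.
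\end{equation}
The idea of extracting such subsequences is due to Zolotov.
In \cite[Section~3]{Z} he proved the next lemma for $\lambda=0$, with a constant of the form $(m^2/\theta)^{m+O(1)}$; see \cite{DT} for the adaptation of his method to $\lambda>0$.
We give a stopping time proof, which yields the purely exponential constant needed in Theorem~\ref{length}.

\begin{lemma}\label{stopping}
Let $0<\theta<1$, $m\ge2$ and $0\le\lambda\le\theta/(2m)$.
If a $\lambda$-expanding sequence $x_0,\dots,x_n$ has no $\theta$-flat subsequence with $m+1$ terms, then
\[ \sum_{i=0}^{n-1}d(x_i,x_{i+1})\le\Big(\frac9\theta\Big)^{m-1}d(x_0,x_n). \]
\end{lemma}

\begin{proof}
We may assume $n\ge1$.
By a \emph{block} we mean an interval $Q=[u,v]$ with integers $0\le u<v\le n$, and we put $|Q|:=d(x_u,x_v)$.
It is a \emph{unit} block if $v=u+1$.

\textit{Step~$1$: Construction of subdivisions.}
We define successively finer subdivisions $\mathcal P_1,\dots,\mathcal P_m$ of $[0,n]$ into blocks, starting from $\mathcal P_1=\{[0,n]\}$.
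Let $[s,t]\in\mathcal P_j$, and let $s_1\le\dots\le s_j=s$ be the left endpoints of the blocks of $\mathcal P_1,\dots,\mathcal P_j$ containing it.
We cut $[s,t]$ from left to right, beginning at $u=s$.
Given a cut point $u<t$, the next one is the least integer $v\in(u,t]$ such that
\begin{equation}\label{stop}
d(x_{s_i},x_v)-d(x_{s_i},x_u)>\theta d(x_u,x_v)\qquad\text{for some } i\le j.
\end{equation}
If there is no such $v$, we finish with the block $[u,t]$ and call it \emph{residual}.
The blocks obtained from all $[s,t]\in\mathcal P_j$ form $\mathcal P_{j+1}$.
Taking $i=j$ in \eqref{stop}, we see that the first block cut from $[s,t]$ is always the unit block $[s,s+1]$.

\textit{Step~$2$: $\mathcal P_m$ consists of unit blocks.}
Suppose that $[s_m,t_m]\in\mathcal P_m$ is not a unit block, and let $[s_j,t_j]\in\mathcal P_j$ be the blocks containing it.
None of these is a unit block, so $s_1<\dots<s_m$ by the last remark in Step~1.
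Put $s_{m+1}:=s_m+1$.
For $1\le a<b<c\le m+1$, we have $s_b<s_c<t_b$.
By the choice of $t_b$, the inequality in \eqref{stop} fails for $i=a$, $u=s_b$ and $v=s_c$.
Thus $x_{s_1},\dots,x_{s_{m+1}}$ is $\theta$-flat, contrary to the hypothesis.

\textit{Step~$3$: Growth of the length.}
Put $S_j:=\sum_{Q\in\mathcal P_j}|Q|$ and $T_j:=S_1+\dots+S_j$, and fix $j<m$.
For $Q=[u,v]\in\mathcal P_{j+1}$ and $i\le j$, let
\[ \Delta_i(Q):=d(x_{s_i},x_v)-d(x_{s_i},x_u), \]
where $s_i$ is the left endpoint of the block of $\mathcal P_i$ containing $Q$.
These differences telescope inside each block of $\mathcal P_i$, so $\sum_{Q\in\mathcal P_{j+1}}\Delta_i(Q)=S_i$.

We always have $\Delta_i(Q)\ge-\lambda|Q|$ by \eqref{expanding}.
If $Q$ is not residual, then $\Delta_i(Q)>\theta|Q|$ for at least one $i$.
Each block of $\mathcal P_j$ produces at most one residual block, so by \eqref{three} the residual blocks contribute at most $3S_j$ to $S_{j+1}$.
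Consequently,
\[ T_j=\sum_{Q\in\mathcal P_{j+1}}\sum_{i=1}^j\Delta_i(Q)\ge\theta(S_{j+1}-3S_j)-j\lambda S_{j+1}\ge\frac\theta2S_{j+1}-3\theta T_j. \]
This gives $T_{j+1}\le(7+2/\theta)T_j\le(9/\theta)T_j$.
Since $T_1=d(x_0,x_n)$, and $S_m=\sum_id(x_i,x_{i+1})$ by Step~2, the lemma follows.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~$\ref{length}(1)$]
Since $\cos\ee>1/2$, we can choose $\theta,q\in(0,1)$ and $M\in\N$ with
\[ \theta+\frac1{2q}\le\cos\ee,\qquad q^{M-1}\le\frac13. \]
Put $C:=(9/\theta)^M$ and $m:=ML$.
Then $C\ge2M/\theta$, and hence $\lambda\le\theta/(2m)$.
By Lemma~\ref{stopping}, it suffices to show that $\gamma(I)$ contains no sequence $z_1,\dots,z_m,p$ which is both $\lambda$-expanding and $\theta$-flat.

Given such a sequence, put $r_a:=d(p,z_a)$ and define $k_a\in\Z$ by $q^{k_a+1}<r_a\le q^{k_a}$.
There are $L$ indices $a$ for which the numbers $k_a$ are congruent modulo $M$.
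Let $a<b$ be two of them.
If $k_b<k_a$, then $r_b>q^{k_a-M+1}\ge3r_a$, contradicting \eqref{three}.
Therefore $k_b\ge k_a$, and $r_b\le r_a/q$.
By \eqref{flat} and Lemma~\ref{angle},
\[ \cos\ang z_apz_b\le\theta+\frac{r_b}{2r_a}\le\cos\ee. \]
This contradicts $\ATB(\ee,L)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{all-alpha}$]
The set $\gamma(I)$ has a doubling function $D$ depending only on $\alpha$ and $N$.
This is \cite[Theorem~6]{LOZ}, and can also be seen as follows.
If the mutual distances in a finite set $A$ are at least $\sigma\diam A$, color each pair $\{y,z\}\subset A$ by the integer part of $\log_{1+\alpha}(\diam A/d(y,z))$.
The number of colors is bounded in terms of $\alpha$ and $\sigma$, and monochromatic subsets are $\SRA(\alpha)$-sets.
Hence Ramsey's theorem bounds $\#A$.

Put $\theta:=\min\{\alpha,1/2\}$, $m:=D(1/30)^N$ and $\lambda_0:=\theta/(2m)$.
By Lemma~\ref{stopping}, it suffices to show that $\gamma(I)$ contains no $\lambda_0$-expanding, $\theta$-flat sequence with $m+1$ terms.
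Assume that there is one.
By Lemma~\ref{lacunary}, some $N$ of its terms, taken in a suitable order, form a $(1/5)$-lacunary sequence $y_1,\dots,y_N$.

Fix $i<j<k$, and let $z_1,z_2,z_3$ be the points $y_i,y_j,y_k$ listed in the order of the flat sequence.
By \eqref{expanding} and \eqref{flat},
\begin{equation}\label{twosided}
|d(z_1,z_3)-d(z_1,z_2)|\le\theta d(z_2,z_3).
\end{equation}
Since $\theta\le1/2$, this and the triangle inequality give
\[ d(z_2,z_3)\le4\min\{d(z_1,z_2),d(z_1,z_3)\}. \]
If $z_1\ne y_i$, then the right-hand side is at most $4d(y_j,y_k)$, while lacunarity shows that the left-hand side is at least $5d(y_j,y_k)$.
Hence $z_1=y_i$, and $z_2z_3$ is the shortest side of the triangle.
Now \eqref{twosided} says that the triangle satisfies $\SRA(\alpha)$.
Thus $\{y_1,\dots,y_N\}$ is an $\SRA(\alpha)$-set, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{rect}$]
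Fix $0<\alpha<\cos\ee$.
If $B_{3R}(x)$ is $\ATB(\ee,L)$ for some $L$, then the $\SRA(\alpha)$-sets in $B_R(x)$ have bounded cardinality.
This follows from Theorem~\ref{main}(2) in case (a), from Theorem~\ref{main-length}(1) in case (b), and from Proposition~\ref{doubling-SRA} in case (c).
The image of a bounded curve is covered by one such ball $B_R(x)$ in the semi-global case, and by finitely many in the proper local case.
Hence its $\SRA(\alpha)$-subsets have bounded cardinality, and Theorem~\ref{all-alpha} applies.
The last assertion is shown in Example~\ref{ex:pi3}.
\end{proof}

Neither Theorem~\ref{all-alpha} nor Theorem~\ref{rect}(c) extends to the endpoint, which is $\alpha=0$ and $\ee=\pi/2$ respectively.
Indeed, in the doubling space $([0,1],|s-t|^{1/2})$ the identity curve is self-contracted and unrectifiable.
Every triangle in this space has a right comparison angle at its middle vertex.
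Thus the space has no three-point $\SRA(0)$-set, and it is $\ATB(\pi/2,3)$.

\section{Counter-examples}\label{sc:examples}

In this section we regard a sequence as a piecewise constant curve.
To verify $\ATB(\ee,L)$ at a point $p$, we cover the other points by $L-1$ classes, in such a way that any two points of one class make an angle less than $\ee$ at $p$.

\subsection{Binary clusters}

The first example is an ultrametric version of the iterated doubling construction used for Euclidean angles in \cite{EF}.

\begin{example}\label{ex:binary}
Let $0<\rho<1$.
On $U=\{0,1\}^n$, put $d(y,z):=\rho^{k-1}$, where $k$ is the first index at which $y\ne z$ differ.
This is an ultrametric of diameter $1$, so $U$ is an $\SRA(\alpha)$-set for every $\alpha$.

Let $s\in\N$ satisfy $\rho^s<2\sin(\ee/2)$.
Given $p\in U$, classify the points $y\ne p$ by the first index $k$ at which $y$ differs from $p$, together with the next $s-1$ coordinates of $y$, as far as they exist.
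Two points of one class are both at distance $\rho^{k-1}$ from $p$, and at distance at most $\rho^{k-1+s}$ from each other.
Hence their angle at $p$ is less than $\ee$, and $U$ is $\ATB(\ee,2^{s-1}n+1)$.

Taking $\rho$ small, $s=1$ and $n=L-1$, we obtain $N(\alpha,\ee,L)>2^{L-1}$ for all $\alpha$ and $\ee$.
This completes the proof of Theorem~\ref{main}(1) and (2).

Next take $\rho=3/4$, fix $s=s(\ee)$ as above, and let $n=\lfloor(L-1)/2^{s-1}\rfloor$.
The lexicographic enumeration of $U$ is self-contracted, since for $x<y<z$ the word $y$ begins with the common prefix of $x$ and $z$.
It has $2^{n-1}$ steps of length $\rho^{n-1}$, so its length is at least $(3/2)^{n-1}$.
This proves Theorem~\ref{length}(2).
\end{example}

\subsection{Almost equilateral sets}

\begin{example}\label{ex:pi3}
On $E_n=\{1,\dots,n\}$, put $d(i,j):=\exp(\eta2^{|i-j|})$ for $i\ne j$, where $\eta>0$ is so small that all these numbers lie in $[1,1+1/n]$.
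This is a metric, and $E_n$ is an $\SRA(\alpha)$-set once $n\ge1/\alpha$.

Suppose that $j$ lies strictly between $i$ and $k$.
Put $a=d(i,k)$, $b=d(i,j)$ and $c=d(j,k)$.
Then $c^2\le a<ab\le a^2+b^2-ab$, which means that $\ang jik<\pi/3$.
Using the two classes $\{j<i\}$ and $\{j>i\}$ at each point $i$, we find that $E_n$ is $\ATB(\pi/3,3)$.
This proves Theorem~\ref{main}(3) for $\ee\ge\pi/3$.

For $m\ge1$, let $F_m$ be a copy of $E_{2^m}$ scaled by $2^{-m-3}$, and let $F_\infty$ be a single point.
On the disjoint union $F$ of these sets, put $d(y,z):=|2^{-l}-2^{-m}|$ for $y\in F_l$ and $z\in F_m$ with $l\ne m$, where $2^{-\infty}=0$.
The diameter of $F_m$ is at most $2^{-m-2}$, and its distance to the rest of $F$ is $2^{-m-1}$.
It follows that $F$ is a compact metric space.

For $p\in F_m$, we use the two classes inside $F_m$ together with $\bigcup_{l<m}F_l$ and $\bigcup_{l>m}F_l$.
Consider two points in one of these unions.
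If they lie in different sets $F_l$, their angle at $p$ is $0$.
Otherwise they form with $p$ an isosceles triangle whose base is shorter than its legs.
Hence $F$ is $\ATB(\pi/3,5)$.
The sequence listing $F_1,F_2,\dots$ in their natural orders is self-contracted, and each $F_m$ contributes at least $(2^m-1)2^{-m-3}\ge1/16$ to its length.
This proves the last assertion of Theorem~\ref{rect}.
\end{example}

\subsection{Metric trees}

We modify the trees of \cite[Section~8]{LOZ} by adjusting the lengths and the positions of the branches.

\begin{example}\label{ex:tree}
Given $0<\alpha<1$, put
\[ h:=\frac{1-\alpha}{1+\alpha},\qquad \eta:=\frac{\alpha(1-\alpha)}{12},\qquad s_1:=1,\qquad s_{i+1}:=\eta s_i^2. \]
Note that $\alpha=(1-h)/(1+h)$.
Let $T$ be the compact metric tree obtained from $[0,1]$ by attaching at each $s_i$ a branch of length $hs_i$, with tip $e_i$.
For $y\in T$, let $u(y)$ be the point of $[0,1]$ nearest to $y$.
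Then $d(y,u(y))\le hu(y)$, and $\diam T\le3$.

For $i<j$ we have $d(e_i,e_j)=(1+h)s_i-(1-h)s_j$.
Thus, for $i<j<k$, the side $e_je_k$ is the shortest, and
\[ 0\le d(e_i,e_k)-d(e_i,e_j)=\alpha(1+h)(s_j-s_k)\le\alpha d(e_j,e_k). \]
Therefore $E:=\{e_i\}_{i\ge1}$ is an infinite $\SRA(\alpha)$-set.

Fix $p\in T$, put $t:=u(p)$, and consider the classes
\[ T_-:=\{y\ne p\mid u(y)\le\eta t\},\qquad T_+:=\{y\ne p\mid \eta u(y)^2\ge t\}. \]
We claim that $\cos\ang ypz>\alpha$ whenever $y,z$ belong to the same class.
Write $a=d(p,y)$, $b=d(p,z)$ and $c=d(y,z)$.

If $y,z\in T_-$, then $t>0$, $a,b\ge t/2$ and $c\le3\eta t$. Hence
\[ \cos\ang ypz\ge1-\frac{c^2}{2ab}\ge1-18\eta^2>\alpha. \]

Now let $y,z\in T_+$ with $u(y)\ge u:=u(z)$, and note that $u>t$.
If $u(y)=u$, then one of $y,z$ lies on the geodesic from $p$ to the other, and the angle is $0$.
Otherwise put $w:=d(p,u)\ge(1-\eta u)u$ and $g:=d(z,u)\le hu$.
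Then $b=w+g\ge u/2$ and $a-c=w-g=\tau b$, where
\[ 1\ge\tau:=\frac{w-g}{w+g}\ge\frac{1-h-\eta u}{1+h-\eta u}\ge\alpha-\eta u>0. \]
Substituting $c=a-\tau b$ gives
\[ \cos\ang ypz=\tau+(1-\tau^2)\frac{b}{2a}. \]
If $\tau>\alpha$, this exceeds $\alpha$.
If $\tau\le\alpha$, it is at least $\alpha-\eta u+(1-\alpha^2)u/12>\alpha$.
The claim is proved.

If $t=0$, then $T_+=T\setminus\{p\}$.
If $s_{k+1}<t\le s_k$, then the $i$-th branch lies in $T_+$ for $i<k$ and in $T_-$ for $i\ge k+2$.
The rest of $T$ is covered by the four geodesics from $p$ to $0$, $1$, $e_k$ and $e_{k+1}$, and on each of them all angles at $p$ vanish.
Thus six classes suffice, and $T$ is $\ATB(\arccos\alpha,7)$.
This proves Theorem~\ref{main-length}(2).

Finally, for $p=e_k$ all the other tips lie in $T_-\cup T_+$, because $s_{k+1}\le\eta s_k$.
Hence $E$ is $\ATB(\arccos\alpha,3)$, which proves Theorem~\ref{main}(3) for $\ee\ge\arccos\alpha$.
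\end{example}

\section{Questions}\label{sc:questions}

A finite $\ATB(\ee,L)$-space is also $\ATB(\ee',L)$ for some $\ee'<\ee$.
Theorem~\ref{main}(3) therefore shows that, for $L\ge3$, the number $N(\alpha,\ee,L)$ tends to infinity as $\ee$ increases to $\min\{\pi/3,\arccos\alpha\}$.
In particular, the formula in Theorem~\ref{main}(1) cannot hold on the whole range of Theorem~\ref{main}(2).

\begin{Question}
What is the largest $\ee$ for which $N(\alpha,\ee,L)=2^{L-1}+1$ holds for all $L$?
\end{Question}

For length spaces with $\ee\ge\pi/3$, we have found the admissible range but not the order of growth in $L$.

\begin{Question}
For $\pi/3\le\ee<\arccos\alpha$, can the bound $\exp(C^L)$ in Theorem~$\ref{main-length}(1)$ be replaced by $C^L$?
\end{Question}

\end{document}
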